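\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\newtheorem{prob}{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\del}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Kr}{K_{s,t}^{(r)}}

\title{The Critical Uniformity in the Random Tur\'an Problem\\ for $K_{s,t}$ Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Kr$ be the $r$-uniform expansion of $K_{s,t}$. Nie and Spiro determined, up to logarithmic factors, the size of a largest $\Kr$-free subgraph of the random $r$-graph $G^r_{n,p}$ for $r\ge 2s/3+2$, and raised the question of whether their formula holds whenever $\binom r2\ge s$. We prove the formula for all $t\ge s\ge3$ when $r>\sqrt{2s}+1$, and for all $r$ with $\binom r2>s$ when $t\ge s^{3/2}$. For $t>(s-1)!$ we show that it fails whenever $\binom r2\le s$, so that $\binom r2>s$ is the exact range, and we find the correct answer below this range for all $p$ outside one short interval. We also show that the formula fails for $K_{2,2}^{(3)}$, which disproves a conjecture of Mubayi and Yepremyan.
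\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (or $r$-graph) $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices. Its random counterpart is the \emph{random Tur\'an number} $\ex(G^r_{n,p},F)$, the largest size of an $F$-free subgraph of the binomial random $r$-graph $G^r_{n,p}$. Theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} describe this quantity when $F$ is not $r$-partite. For $r$-partite $F$ it is understood only in special cases. These include complete bipartite graphs, treated by Morris and Saxton~\cite{MS}, and linear even cycles with $r\ge4$, treated by Mubayi and Yepremyan~\cite{MY2} and by Nie~\cite{Nie}. Linear cycles are instances of the following construction.

\begin{defn}
The \emph{$r$-expansion} $F^{(r)}$ of a graph $F$ is formed by enlarging every edge of $F$ with $r-2$ new vertices, no new vertex being used twice.
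\end{defn}

We write a.a.s.\ for ``with probability tending to $1$'' and $f\ll g$ for $f/g\to0$. The symbols $O^*,\Om^*,\Theta^*$ are the versions of $O,\Om,\Theta$ which ignore a bounded power of $\log n$. Throughout the paper
\[\theta:=\frac{s+t-2}{st-1}.\]
Deleting one edge from every copy of $\Kr$, or keeping only the edges through a fixed vertex, gives the lower bounds in the formula
\begin{equation}\label{eq:formula}
\ex(G^r_{n,p},\Kr)=
\begin{cases}
\max\{\Theta(pn^{r-1}),\ \Theta^*(n^{2-\theta})\}&\text{if } p\gg n^{-r+2-\theta},\\[2pt]
(1+o(1))p\binom nr&\text{if } n^{-r}\ll p\ll n^{-r+2-\theta}.
\end{cases}
\end{equation}
We say that \eqref{eq:formula} \emph{holds} if it is true a.a.s.\ for every such $p=p(n)$. The best previous results on when this happens are due to Nie and Spiro.

\begin{thm}[\cite{NS1,NS2}]\label{thm:old}
Let $t\ge s\ge2$. Then \eqref{eq:formula} holds if $r\ge s+2$, or if $r\ge s+1$ and $t\ge s^2-2s+3$. For $s\ge3$ it holds with $\Theta^*(pn^{r-1})$ in place of $\Theta(pn^{r-1})$ if $r\ge2s/3+2$, or if $r\ge\lfloor2s/3+2\rfloor$ and $t\ge8s/3$.
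\end{thm}

Taking $p=1$ shows that \eqref{eq:formula} requires $\ex(n,\Kr)=\Theta(n^{r-1})$, which for large $t$ is the case exactly when $\binom r2\ge s$; see~\cite{KMV,NS2}. The work in~\cite{NS2} is directed at the following case of its Question~1.

\begin{quest}[\cite{NS2}]\label{q}
For which $s,t$ does \eqref{eq:formula} hold for every $r$ with $\ex(n,\Kr)=\Theta(n^{r-1})$?
\end{quest}

Our main result brings the required uniformity down from about $2s/3$ to about $\sqrt{2s}$. It also removes the logarithmic loss in the term $pn^{r-1}$.

\begin{thm}\label{thm:main}
Let $r\ge3$ and $t\ge s\ge3$ be integers such that either
\begin{itemize}
\item $r>\sqrt{2s}+1$, or
\item $\binom r2>s$ and $t\ge s^{3/2}$.
\end{itemize}
Then \eqref{eq:formula} holds.
\end{thm}

In particular \eqref{eq:formula} holds for $K_{7,t}^{(r)}$ whenever $r\ge5$ and $t\ge7$, which solves Problem~1 of~\cite{NS2}. The strict inequality $\binom r2>s$ is necessary, because a new regime appears as soon as $\binom r2\le s$.

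\begin{thm}\label{thm:small}
Let $r\ge3$, $c:=\binom r2\le s$ and $t>(s-1)!$. Define
\[\Psi(n,p)=\max\Big\{n^{2-\theta},\ \ n\,(pn^{r-1})^{\frac{s-1}{s+c-1}},\ \ pn^{r-c/s}\Big\},\]
\[p_0=n^{-r+1+\frac{t-1}{st-1}\left(s+c-1-\binom r3/t\right)},\qquad p_1=n^{-r+1+\frac{t-1}{st-r+1}(s+c-1)}.\]
If $p\gg n^{-r+2-\theta}$, then a.a.s.\ $\ex(G^r_{n,p},\Kr)=\Om^*(\Psi)$ and
\[\ex(G^r_{n,p},\Kr)=\begin{cases}
\Theta^*(\Psi)&\text{if }p\le p_0\text{ or }p\ge p_1,\\[2pt]
O^*\big(n^{\frac{r-2}{st-r+1}}\,\Psi\big)&\text{if }p_0<p<p_1.
\end{cases}\]
\end{thm}

For example, at $p=n^{-1/2}$ we get $\ex(G^3_{n,p},K_{3,3}^{(3)})=\Theta^*(n^{8/5})$, whereas \eqref{eq:formula} would give $\Theta^*(n^{3/2})$. The two theorems together answer Question~\ref{q} for large $t$.

\begin{cor}\label{cor:iff}
Let $r,s\ge3$ and $t>(s-1)!$. Then \eqref{eq:formula} holds if and only if $\binom r2>s$. Hence $K_{s,t}$ has the property in Question~\ref{q} if and only if $s$ is not a triangular number.
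\end{cor}

One might now expect \eqref{eq:formula} to hold for all $t\ge s\ge2$ with $\binom r2>s$. For $s=2$, Theorem~\ref{thm:old} leaves only the linear $4$-cycle $K_{2,2}^{(3)}$. In this case the formula was conjectured by Mubayi and Yepremyan~\cite{MY1} (see also~\cite{Nie}), and it predicts $\max\{n^{4/3},pn^2\}$ up to lower order factors. We show that this is false.

\begin{thm}\label{thm:C4}
If $n^{-7/9}\le p\le n^{-5/8}$, then a.a.s.\ $\ex(G^3_{n,p},K_{2,2}^{(3)})=\Om^*(p^{3/11}n^{17/11})$.
\end{thm}

At $p=n^{-2/3}$ this gives $n^{15/11}$ in place of the conjectured $n^{4/3}$. Nie~\cite{Nie} proved the upper bound $O^*(p^{1/5}n^{3/2})$ in this range, and the bound $O(pn^2)$ for $p\ge n^{-5/8}(\log n)^{O(1)}$. Theorem~\ref{thm:C4} shows that his exponent $5/8$ is sharp.

Our proof also gives the following supersaturation result. For $r=3$ it is the one obtained in~\cite{NS2}. For every $r\ge4$ it needs fewer edges than the extension stated in the concluding remarks of that paper.

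\begin{prop}\label{prop:count}
For all $t\ge s\ge r\ge3$ there is a constant $C$ such that every $n$-vertex $r$-graph with
\[m\ge\max\Big\{Cn^{r-1},\ n^{r-\binom r2/s+\binom r3/(st)}(\log n)^C\Big\}\]
edges contains $\Om^*(m^{st}n^{s+t-2st})$ copies of $\Kr$.
\end{prop}

\subsection{Proof Outline}

\textbf{Upper bounds.} By the container method, it is enough to find in every dense $r$-graph $H$ a random copy of $\Kr$ which is unlikely to contain any given set of edges. We find a random $K_{s,t}$ in the graph $\partial^2H$ of pairs covered by edges of $H$, and then expand it.

The side of size $s$ consists of $j$ vertices from one edge of $H$, together with $s-j$ further vertices which each extend these $j$. The dense and sparse cases of~\cite{NS2} correspond to $j=0$ and $j=1$. Allowing every $j\le r-2$ imitates the induction on neighborhoods by which Alon and Shikhelman~\cite{AS} count cliques in $K_{s,t}$-free graphs. The obstacle, noted in~\cite{NS2}, is that the shadows of $H$ of all orders now have to be compared with one another. We record their sizes in one supermodular function, and find a suitable configuration by taking a minimal set at which a linear recurrence is violated (Lemma~\ref{lem:select}). The copy itself is built from conditionally independent samples, as in entropy proofs of cases of Sidorenko's conjecture~\cite{LS,CKLL}.

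\textbf{Lower bounds.} We adapt the blow-up construction of Morris and Saxton~\cite{MS} to graphs with many cliques and few copies of $K_{s,t}$. For Theorem~\ref{thm:small} these graphs come from~\cite{AS}. For Theorem~\ref{thm:C4} we construct an $N$-vertex graph with $\Om(N^{5/3})$ evenly spread triangles and only $O(N^{11/6})$ four-cycles.

\section{Preliminaries}

\subsection{Definitions and Conventions}

We identify a hypergraph with its edge set, and $\deg_H(S)$ is the number of edges of $H$ containing $S$. We always take $n$ to be large. Implicit constants, including the exponents hidden in $O^*$, depend only on $r,s,t$. We write $U+x$ for $U\cup\{x\}$ and $U-x$ for $U\setminus\{x\}$. If $H$ is $r$-partite and $U\sub[r]$, then $x_U$ denotes the vertices of the edge $x$ which lie in the parts indexed by $U$.

For $k\ge1$ and $0<\lam\le1$ define
\[\Lambda_k(\lam)=\sum_{j=0}^{k-2}(k-1-j)\lam^j,\]
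so that $\Lambda_1=0$. For $k\ge2$ we have
\begin{equation}\label{eq:rec}
\Lambda_k=\lam\Lambda_{k-1}+k-1\qquad\text{and}\qquad\Lambda_k-\Lambda_{k-1}=1+\lam+\dots+\lam^{k-2}.
\end{equation}
Also $\Lambda_k(1)=\binom k2$, and Bernoulli's inequality gives
\begin{equation}\label{eq:bern}
\Lambda_k(1-1/t)\ge\binom k2-\frac1t\binom k3,
\end{equation}
with strict inequality for $k\ge4$.

\subsection{Cleaning the Host}

The next two lemmas are standard; the second is essentially \cite[Lemma 2.2]{NS1}.

\begin{lem}\label{lem:full}
Let $d=10r^2s^2t^2$. Every $n$-vertex $r$-graph $H$ has a subgraph $H_1$ with $|H_1|\ge|H|-dn^{r-1}$ and the following property. If each edge of a copy of $K_{s,t}$ in $\partial^2H_1$ is independently extended to a uniformly random edge of $H_1$, then the result is a copy of $\Kr$ with probability at least $9/10$.
\end{lem}

\begin{proof}
While some $(r-1)$-set has positive degree less than $d$, delete the edges containing it. Let $H_1$ be what remains, and let $u,v,w$ be distinct vertices. In an edge containing $u,v,w$, the vertex $w$ can be exchanged for another vertex in at least $d-1$ ways. Each edge so obtained contains $u,v$ and arises at most $r-2$ times. Hence $\deg_{H_1}(uvw)\le\frac rd\deg_{H_1}(uv)$. Each of the $st$ extensions has to avoid at most $rst$ vertices, so the probability of failure is at most $st\cdot rst\cdot r/d=1/10$.
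\end{proof}

\begin{lem}\label{lem:reg}
Every non-empty $n$-vertex $r$-graph $H$ has an $r$-partite subgraph $H'$ with $|H'|=\Om^*(|H|)$ for which there are numbers $\Delta_U$ with $\deg_{H'}(x_U)=\Theta^*(\Delta_U)$ for all $x\in H'$ and $U\sub[r]$.
\end{lem}

\begin{proof}
Take an $r$-partite subgraph $H_0$ with $\Om(|H|)$ edges. Sort its edges into $L=O((\log n)^{2^r})$ classes according to the vector $(\lfloor\log_2\deg_{H_0}(x_U)\rfloor)_{U\sub[r]}$, and keep a largest class. On this class $\Delta_U\le\deg_{H_0}(x_U)<2\Delta_U$ for some $\Delta_U$, so $x_U$ takes at most $|H_0|/\Delta_U$ values. While some $x_U$ has positive degree less than $\Delta_U/(2^{r+1}L)$, delete the edges containing it. At most $|H_0|/(2L)$ of the at least $|H_0|/L$ edges are lost.
\end{proof}

\subsection{Choosing the Configuration}

\textbf{Intuition.} In the application, $n^{-\del(U)}$ is the density of the shadow of $H$ on the parts in $U$. We build a star with its center in part $g$, one leaf in each part of $J$, and all other leaves in part $f$. Such stars have density about $n^{-P}$ and their leaf sets have density at most about $n^{-Q}$, so a typical leaf set has at least about $n^{1-P+Q}$ centers. Condition (c) below says that there are enough centers to make up for the leaf sets being rare.

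\textbf{Formal Details.} For $\del:2^{[k]}\to\mathbb R$ and $x\notin U$, write $\del(x\mid U)=\del(U+x)-\del(U)$. We omit braces around singletons. Call $\del$ \emph{admissible} if $\del(\emptyset)=0$ and $0\le\del(x\mid U)\le\del(x\mid U')$ whenever $U\sub U'$ and $x\notin U'$.

\begin{lem}\label{lem:select}
Let $3\le k\le s+1$, $\frac12\le\lam\le1$, $y>0$ and $\kappa=1+\lam+\dots+\lam^{k-3}$. Let $\del$ be admissible with $\del([k])<\Lambda_k(\lam)y$. Then there are $z\in[0,y]$, distinct $f,g\in[k]$ and a set $J\sub[k]\setminus\{f,g\}$, say of size $j$, such that the quantities
\[P=\del(J+g)+(s-j)\,\del(f\mid J+g),\qquad Q=\del(J)+(s-j)\,\del(f\mid J)\]
and the set $U=J+f$ satisfy
\begin{itemize}
\item[(a)] $\del(x\mid g)\ge z$ for all $x\in U$;
\item[(b)] $\del(x\mid Y)\le z+\lam\kappa y$ for all $x\in U$ and $Y\sub(U+g)-x$;
\item[(c)] $P\le sz+\lam Q$.
\end{itemize}
\end{lem}

\begin{proof}
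Let $W\sub[k]$ be a minimal non-empty set with $\del(W)<\Lambda_{|W|}y$. Since $\Lambda_1=0$, we have $|W|\ge2$. Choose $g\in W$ with $\del(g)$ smallest.

First suppose that $\del(f\mid g)\le y$ for some $f\in W-g$. Take $J=\emptyset$ and $z=\del(f\mid g)$. Then (a) and (b) are immediate. Moreover
\[P=\del(g)+sz\le\lam s\,\del(f)+sz=\lam Q+sz,\]
because $\lam s\ge1$.

Now suppose that $\del(x\mid g)>y$ for all $x\in W-g$, and take $z=y$. Any choice of $U\sub W-g$ then satisfies (a). It also satisfies (b), since by the minimality of $W$ and \eqref{eq:rec},
\[\del(x\mid Y)\le\del(W)-\del(W-x)<(\Lambda_{|W|}-\Lambda_{|W|-1})y\le(1+\lam\kappa)y.\]
To obtain (c), define for $U\sub W-g$
\[\Phi(U)=|U|y+\lam\del(U)-\del(U+g).\]
We have $\Phi(\emptyset)\le0$, while $\Phi(W-g)>(|W|-1+\lam\Lambda_{|W|-1}-\Lambda_{|W|})y=0$ by \eqref{eq:rec}. Let $U$ be minimal with $\Phi(U)>0$, pick any $f\in U$, and put $J=U-f$. Then $\Phi(J)\le0$ and $s-j\ge s-(k-2)\ge1$, so
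\[sy+\lam Q-P=\Phi(J)+(s-j)\big(\Phi(U)-\Phi(J)\big)\ge\Phi(U)>0.\qedhere\]
\end{proof}

\section{Proof of the Main Result}

We first prove a balanced supersaturation result with three free parameters. We then choose these parameters and deduce Theorem~\ref{thm:main}.

\subsection{Main Supersaturation Result}

\begin{prop}\label{prop:spread}
For all $r\ge3$ and $t\ge s\ge2$ there is a constant $C$ such that the following holds. Let $k$ be an integer with $3\le k\le\min\{r,s+1\}$, let $1-1/t\le\lam\le1$, and put
\[\kappa=1+\lam+\dots+\lam^{k-3},\qquad\omega=(t\lam-t+1)\kappa.\]
Suppose that
\begin{equation}\label{eq:y}
\frac{t-1}{st-1-\omega}\le y\le\frac1s-\frac{C\log\log n}{\log n},
\end{equation}
and define
\[M=\max\big\{Cn^{r-1},\ n^{r-\Lambda_k(\lam)y}(\log n)^C\big\},\qquad\tau=n^{1+(s-1)y}.\]
Then in every $n$-vertex $r$-graph $H$ with $m\ge M$ edges there is a random copy $\mathbf F$ of $\Kr$ such that
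\begin{equation}\label{eq:spread}
\Pr[\sigma\sub\mathbf F]=O^*\left(\frac1m\Big(\frac\tau m\Big)^{|\sigma|-1}\right)\quad\text{for all non-empty }\sigma\sub H.
\end{equation}
If $\lam=1-1/t$, then moreover each copy is chosen with probability $O^*(m^{-st}n^{2st-s-t})$.
\end{prop}

\begin{proof}
We take $C$ to be large. None of the implicit constants in this proof depends on $C$. Let $H_1\sub H$ be given by Lemma~\ref{lem:full}, so that $|H_1|\ge m/2$. Let $H_2\sub H_1$ be given by Lemma~\ref{lem:reg}, so that $|H_2|=\Om^*(m)$.

Let $X=(X_1,\dots,X_r)$ be a uniformly random edge of $H_2$, listed according to the parts. For $U\sub[r]$ define
\[\del(U)=|U|-\frac{\mathbb H(X_U)}{\log n},\]
where $\mathbb H$ is Shannon entropy. Since $\del(x\mid U)=1-\mathbb H(X_x\mid X_U)/\log n$, the function $\del$ is admissible. By Lemma~\ref{lem:reg}, all possible values of $X_U$ have the same probability up to a factor $\Theta^*(1)$. Consequently:
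\begin{equation}\label{eq:atoms}
\begin{gathered}
\text{each possible value of $X_U$ has probability $\Theta^*(n^{\del(U)-|U|})$;}\\
\text{given $X_U$, each possible value of $X_x$ has probability $\Theta^*(n^{\del(x\mid U)-1})$.}
\end{gathered}
\end{equation}
We have $\del([k])\le\del([r])=r-\log_n|H_2|<\Lambda_k(\lam)y$. So Lemma~\ref{lem:select} provides $z,f,g,J,j,P,Q$ satisfying its conditions (a), (b) and (c).

\textbf{The Construction.} Let $\pi(1),\dots,\pi(j)$ be the elements of $J$, and let $\pi(i)=f$ for $j<i\le s$.
\begin{enumerate}
\item Sample $(u_1,\dots,u_j,v)$ with the law of $(X_J,X_g)$. Given this, sample $u_{j+1},\dots,u_s$ independently from the conditional law of $X_f$. Write $\mathbf u=(u_1,\dots,u_s)$.
\item Given $\mathbf u$, sample $v_1,\dots,v_t$ independently from the conditional law of $v$ given $\mathbf u$. Thus each $(\mathbf u,v_\ell)$ has the law of $(\mathbf u,v)$.
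\item Independently for each $(i,\ell)\in[s]\times[t]$, let $h_{i\ell}$ be a uniformly random edge of $H_1$ containing $u_i$ and $v_\ell$.
\end{enumerate}
The pair $(u_i,v_\ell)$ has the law of $(X_{\pi(i)},X_g)$. Put $\del_i=\del(\{\pi(i),g\})$, and note that $\del_i\ge z$ by (a). By \eqref{eq:atoms}, the pair $u_iv_\ell$ lies in $\Om^*(mn^{\del_i-2})$ edges of $H_2\sub H_1$. So in Step 3,
\begin{equation}\label{eq:edge}
\text{each value of $h_{i\ell}$ has probability }O^*(n^{2-\del_i}/m).
\end{equation}

By \eqref{eq:atoms}, each possible value of $(\mathbf u,v)$ has probability $\Theta^*(n^{P-s-1})$, and the set $\mathcal S$ of possible values of $\mathbf u$ has size $O^*(n^{s-Q})$. Call a member of $\mathcal S$ \emph{rich} if its probability is at least $1/(10|\mathcal S|)$. Given a rich value of $\mathbf u$, each value of $v$ has conditional probability $O^*(n^{P-Q-1})$. By (c), this is
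\begin{equation}\label{eq:B}
O^*(1/B),\qquad\text{where }B:=n^{1-sz+(1-\lam)Q}\ge n^{1-sy}\ge(\log n)^C.
\end{equation}

\begin{claim}\label{cl:good}
With probability at least $1/2$, the tuple $\mathbf u$ is rich and the edges $h_{i\ell}$ form a copy of $\Kr$.
\end{claim}

\begin{proof}
The probability that $\mathbf u$ is not rich is at most $1/10$. Vertices in different parts are distinct. By (b), two of $u_{j+1},\dots,u_s$ coincide with probability $O^*(n^{z+\lam\kappa y-1})$. This is $O^*(n^{sy-1})$ because $\lam\kappa\le k-2\le s-1$. If $\mathbf u$ is rich, then two of the $v_\ell$ coincide with probability $O^*(1/B)$. By \eqref{eq:B}, both of these probabilities are below $1/10$ when $C$ is large. If all $s+t$ vertices are distinct, then Step 3 fails with probability at most $1/10$ by Lemma~\ref{lem:full}.
\end{proof}

Let $\mathbf F$ be the copy produced, conditioned on the event in Claim~\ref{cl:good}. The conditioning at most doubles probabilities, so from now on we work with the unconditioned process.

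\textbf{The Codegree Bounds.} For $1\le a\le s$ put $Q_a=\min\{Q,(a-1)\kappa y\}$.

\begin{claim}\label{cl:marg}
Let $I\sub[s]$ have size $a$ and let $i_0\in I$. Then each value of $((u_i)_{i\in I},v)$ has probability
\[O^*\big(n^{\del_{i_0}-2}\cdot n^{-(a-1)(1-z)+\lam Q_a}\big).\]
\end{claim}

\begin{proof}
We prove one bound for each term of the minimum in $Q_a$.

Reveal $(u_{i_0},v)$, and then the other $u_i$ in increasing order of $i$. Each value of the first pair has probability $O^*(n^{\del_{i_0}-2})$. At every later step, $u_i$ has the conditional law of $X_{\pi(i)}$ given $X_Y$, for some $Y\sub(J+f+g)-\pi(i)$. By (b), it takes any prescribed value with probability $O^*(n^{z+\lam\kappa y-1})$. Applying this for each $i\in I-i_0$ gives the bound with $(a-1)\kappa y$ in place of $Q_a$.

On the other hand, by (a) and \eqref{eq:atoms}, each $u_i$ has $O^*(n^{1-z})$ possible values once $v$ is known. Sum over the values of the $u_i$ with $i\notin I$ and use (c). The probability is then
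\[O^*\big(n^{(s-a)(1-z)}\cdot n^{P-s-1}\big)=O^*\big(n^{z-2}\cdot n^{-(a-1)(1-z)+\lam Q}\big).\]
As $z\le\del_{i_0}$, this is the bound with $Q$ in place of $Q_a$.
\end{proof}

Now fix a set $\sigma\sub H$ of $e\ge1$ edges. If the copy contains $\sigma$, then $\sigma=\{h_{i\ell}:(i,\ell)\in E\}$ for some $E\sub[s]\times[t]$ of size $e$. There are $O(1)$ ways to choose $E$, to assign the edges of $\sigma$ to the positions in $E$, and to choose the corresponding vertices $u_i,v_\ell$ inside these edges. Fix one such choice. Suppose that $E$ meets $a$ rows and $b$ columns, so that $e\le ab$, and fix $(i_0,\ell_0)\in E$.

We apply Claim~\ref{cl:marg} to the $a$ vertices $u_i$ together with $v_{\ell_0}$. We apply \eqref{eq:B} to the other $b-1$ vertices $v_\ell$, and \eqref{eq:edge} to the $e$ edges, using $\del_i\ge z$ for all edges except $h_{i_0\ell_0}$. So the probability that $\mathbf u$ is rich and the fixed choice occurs is
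\[O^*\left(n^{\del_{i_0}-2}\,n^{-(a-1)(1-z)+\lam Q_a}\cdot B^{1-b}\cdot\frac{n^{2-\del_{i_0}}}m\Big(\frac{n^{2-z}}m\Big)^{e-1}\right).\]
We have $n^{2-z}=\tau n^\eta$, where $\eta:=1-z-(s-1)y\ge0$. Since $e\le ab$, the last display is
\begin{equation}\label{eq:surplus}
O^*\left(\frac1m\Big(\frac\tau m\Big)^{e-1}n^{-S(a,b)}\right),
\end{equation}
where
\[S(a,b)=(a-1)(1-z)-\lam Q_a+(b-1)\big(1-sz+(1-\lam)Q\big)-(ab-1)\eta.\]

It remains to show that $S(a,b)\ge0$ for $1\le a\le s$ and $1\le b\le t$. As $S$ is affine in $b$, it is enough to consider $b=1$ and $b=t$. For $b=1$ we have
\[S(a,1)\ge(a-1)(1-z-\lam\kappa y-\eta)=(a-1)(s-1-\lam\kappa)y\ge0.\]
For $b=t$, we use $Q\ge Q_a$ and $t\lam-t+1\ge0$ to get
\[-\lam Q_a+(t-1)(1-\lam)Q\ge-(t\lam-t+1)Q_a\ge-(a-1)\omega y.\]
Therefore
\[S(a,t)\ge L(a):=(a-1)(1-z-\omega y)+(t-1)(1-sz)-(at-1)\eta.\]
The function $L$ is affine in $a$, and
\[L(1)=(t-1)(s-1)(y-z),\qquad L(s)=(s-1)\big((st-1-\omega)y-(t-1)\big).\]
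These are non-negative by $z\le y$ and \eqref{eq:y}, which proves \eqref{eq:spread}.

Finally, suppose that $\lam=1-1/t$, so that $\omega=0$. If $\sigma$ is a whole copy, then $(a,b,e)=(s,t,st)$. The last assertion now follows from \eqref{eq:surplus}, because $\tau^{st-1}n^{-L(s)}=n^{2st-s-t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Apply Proposition~\ref{prop:spread} with $k=r$, with $\lam=1-1/t$, and with $y$ equal to the upper bound in \eqref{eq:y}. By \eqref{eq:bern} we have $m\ge M$, provided that the constant in Proposition~\ref{prop:count} is large enough. Each copy has probability $O^*(m^{-st}n^{2st-s-t})$, and these probabilities sum to $1$.
\end{proof}

\subsection{Choosing the Parameters}

Put $y_0=\frac{t-1}{st-1}$. Then $y_0<1/s$ and $1+(s-1)y_0=2-\theta$. For Theorem~\ref{thm:main} we will take $\lam=1-1/t$ and $y=y_0$, and we need $M=Cn^{r-1}$.

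\begin{lem}\label{lem:arith}
Under the hypotheses of Theorem~\ref{thm:main}, there is an integer $k$ with $3\le k\le\min\{r,s+1\}$ and
\begin{equation}\label{eq:criterion}
\Lambda_k(1-1/t)>\frac1{y_0}=s+\frac{s-1}{t-1}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $r>\sqrt{2s}+1$, and let $k$ be the least integer exceeding $\sqrt{2s}+1$. Since $s\ge3$, we have $4\le k\le\min\{r,s+1\}$ and $k-1\le s\le k(k-2)/2$. The function $\psi(x)=\binom k2-\binom k3/x-x$ is concave for $x>0$, and
\[\psi(k-1)=\frac{(k-2)(2k-3)}6\ge1,\qquad\psi\Big(\frac{k(k-2)}2\Big)=\frac{k+2}6\ge1.\]
So $\psi(s)\ge1$. By \eqref{eq:bern} and $t\ge s$ we get $\Lambda_k(1-1/t)>s+\psi(s)\ge s+1$, which implies \eqref{eq:criterion}.

Otherwise $r\le\sqrt{2s}+1$, $\binom r2\ge s+1$ and $t\ge s^{3/2}$. This forces $r\ge4$ and $s\ge5$. Take $k=r\le s+1$. Then $\binom r3<(r-1)^3/6\le(2s)^{3/2}/6<t/2$, so $\Lambda_r(1-1/t)>s+\frac12$ by \eqref{eq:bern}. Since $\frac{s-1}{t-1}\le\frac st<\frac12$, we again obtain \eqref{eq:criterion}.
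\end{proof}

\subsection{Finishing the Proof}

We quote two results of Nie and Spiro in the forms we need. The first is their general lower bound, applied to $\Kr$ as in~\cite{NS2}.

\begin{lem}[{\cite[Proposition 2.5]{NS1}}]\label{lem:lower}
Let $r\ge3$ and $t\ge s\ge3$. If $n^{-r}\ll p\ll n^{-r+2-\theta}$, then a.a.s.\ $\ex(G^r_{n,p},\Kr)=(1+o(1))p\binom nr$. If $p\gg n^{-r+2-\theta}$, then a.a.s.
\[\ex(G^r_{n,p},\Kr)\ge\max\big\{\Om(p\cdot\ex(n,\Kr)),\ n^{2-\theta}/\log n\big\}.\]
\end{lem}

The second is a consequence of the hypergraph container theorem~\cite{BMS,ST}. For a collection $\mathcal H$ of copies of $F$, let $\Delta_i(\mathcal H)$ be the largest number of its members that share $i$ given edges.

\begin{prop}[{\cite[Proposition 2.6]{NS1}}]\label{prop:container}
Let $F$ be an $r$-graph, let $A>0$ be a constant, and let $M=M(n)>0$ and $\tau=\tau(n)\ge1$. Suppose that for large $n$, every $n$-vertex $r$-graph with $m\ge M$ edges has a non-empty collection $\mathcal H$ of copies of $F$ with
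\[\Delta_i(\mathcal H)\le\frac{(\log n)^A|\mathcal H|}m\Big(\frac\tau m\Big)^{i-1}\quad\text{for }1\le i\le|F|.\]
Then there is a constant $A'$ such that if $pM\to\infty$, then a.a.s.\ $\ex(G^r_{n,p},F)\le\max\{A'pM,\ \tau(\log n)^{A'}\}$.
\end{prop}

\begin{cor}\label{cor:upper}
Let $k,\lam,y,M,\tau$ be as in Proposition~\ref{prop:spread}, where $y$ may depend on $n$. If $pn^{r-1}\to\infty$, then a.a.s.
\[\ex(G^r_{n,p},\Kr)\le O(pM)+O^*(\tau).\]
\end{cor}

\begin{proof}
Let $H$ have $m\ge M$ edges, and note that $\tau\le m$. Let $\gamma$ be the power of $\log n$ implicit in \eqref{eq:spread}, and put $R=\gamma^{-1}m(m/\tau)^{st-1}$. Form $\mathcal H$ by including each copy $F'$ independently with probability $R\cdot\Pr[\mathbf F=F']$, which is at most $1$ by \eqref{eq:spread}.

The expected size of $\mathcal H$ is $R\to\infty$. The expected number of members containing a given set of $i$ edges is at most $(m/\tau)^{st-i}$, and this quantity is at least $1$. By the Chernoff bound and a union bound over the $n^{O(1)}$ sets of at most $st$ edges, some outcome has $|\mathcal H|\ge R/2$ and
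\[\Delta_i(\mathcal H)\le(\log n)^2\Big(\frac m\tau\Big)^{st-i}\le\frac{2\gamma(\log n)^2|\mathcal H|}m\Big(\frac\tau m\Big)^{i-1}\]
for all $1\le i\le st$. Now apply Proposition~\ref{prop:container}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The edges through a fixed vertex form a $\Kr$-free $r$-graph, so $\ex(n,\Kr)=\Om(n^{r-1})$. Hence Lemma~\ref{lem:lower} gives everything except the upper bound for $p\gg n^{-r+2-\theta}$. In this range $pn^{r-1}\to\infty$. Apply Corollary~\ref{cor:upper} with $k$ from Lemma~\ref{lem:arith}, with $\lam=1-1/t$ and with $y=y_0$. Here $\omega=0$, so \eqref{eq:y} holds, and $\tau=n^{2-\theta}$. By \eqref{eq:criterion} we have $M=Cn^{r-1}$, and the theorem follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:small} and~\ref{thm:C4}}

\subsection{Blowing Up}

Both lower bounds come from the following hypergraph version of a construction in~\cite{MS}.

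\begin{lem}\label{lem:blow}
Let $r\ge3$ and $t\ge s\ge2$. Let $G$ be a graph on $N\le n$ vertices with at most $Z$ copies of $K_{s,t}$. Let $\mathcal K$ be a family of $r$-cliques of $G$ such that each edge of $G$ lies in at most $D$ of them, where $D\ge1$. Put $\beta=\lfloor n/N\rfloor$ and $T=|\mathcal K|\beta/D$. If
\[T\gg\log n,\qquad Z\beta^{s+t-st}=O(T)\qquad\text{and}\qquad p\ge\frac1{D\beta^{r-1}\log n},\]
then a.a.s.\ $\ex(G^r_{n,p},\Kr)\ge T/(2\log n)$.
\end{lem}

\begin{proof}
By monotonicity we may assume that $p=1/(D\beta^{r-1}\log n)$. Assign disjoint classes of $\beta$ vertices of $[n]$ to the vertices of $G$. Let $H^*$ consist of the $r$-sets which take one vertex from each class of some clique in $\mathcal K$, and let $H=H^*\cap G^r_{n,p}$. A.a.s.\ $|H|=(1+o(1))p|\mathcal K|\beta^r=(1+o(1))T/\log n$.

Say that $h,h'\in H^*$ \emph{conflict} if there are vertices $x\in h\cap h'$, $w\in h$ and $w'\in h'$ such that $w,w'$ are distinct and lie in the same class. Each $h$ conflicts with at most $r^2D\beta^{r-1}$ edges. So the expected number of conflicting pairs in $H$ is $O(T/\log^2n)$.

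Consider a copy of $\Kr$ in $H^*$ with no conflicting pair. Any two vertices of its underlying $K_{s,t}$ are adjacent or have a common neighbor, so they lie in different classes. Their classes therefore span a copy of $K_{s,t}$ in $G$. The expected number of such copies in $H$ is thus
\[O\big(Z\beta^{s+t}(D\beta^{r-2}p)^{st}\big)=O\big(Z\beta^{s+t-st}(\log n)^{-st}\big)=O(T/\log^2n).\]
By Markov's inequality, a.a.s.\ all conflicting pairs and all these copies can be destroyed by deleting $o(T/\log n)$ edges.
\end{proof}

\subsection{Small Uniformities}

Let $\ex(N,K_r,K_{s,t})$ be the largest number of $r$-cliques in an $N$-vertex $K_{s,t}$-free graph. The lower bound below is attained by the norm graphs of~\cite{ARS}.

\begin{thm}[{\cite[Section 4]{AS}}]\label{thm:AS}
If $r\ge2$ and $t\ge s\ge r-1$, then $\ex(N,K_r,K_{s,t})=O(N^{r-\binom r2/s})$. This order of magnitude is attained if $t>(s-1)!$ and either $s\ge2r-2$ or $r=3$.
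\end{thm}

In the rest of this subsection $r,s,t,c$ are as in Theorem~\ref{thm:small}. Note that $s\ge c\ge r$, and that $c\ge2r-2$ for $r\ge4$. So both parts of Theorem~\ref{thm:AS} apply.

\begin{lem}\label{lem:cliques}
For large $N$ there is a $K_{s,t}$-free graph on $N$ vertices with a family of $\Theta(N^{r-c/s})$ cliques of size $r$, such that each edge lies in $O(N^{r-2-(c-1)/s})$ of them.
\end{lem}

\begin{proof}
Let $G$ be a $K_{s,t}$-free graph with $\Theta(N^{r-c/s})$ cliques of size $r$. Write $d(u)$ for degrees and $d(u,v)$ for numbers of common neighbors. The common neighborhood of an edge $uv$ induces a $K_{s-2,t}$-free graph. Hence $uv$ lies in $O(d(u,v)^\mu)$ cliques of size $r$, where
\[\mu=r-2-\frac1{s-2}\binom{r-2}2.\]
This is trivial for $r=3$ and follows from Theorem~\ref{thm:AS} for $r\ge4$. We have $0<\mu\le s-2$ and $(1-2/s)\mu=r-2-(c-1)/s$.

Any $s$ vertices have fewer than $t$ common neighbors, so $\sum_ud(u)^s=O(N^s)$. Likewise, any $s-1$ vertices of $N(u)$ have fewer than $t$ common neighbors in $N(u)$, so $\sum_{v\in N(u)}d(u,v)^{s-1}=O(d(u)^{s-1})$. By H\"older's inequality,
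\[\sum_{uv\in G}d(u,v)^{s-1}=O(N^{s-1+1/s}).\]
For $A\ge1$, the number of $r$-cliques containing an edge with $d(u,v)>AN^{1-2/s}$ is therefore
\[O\big((AN^{1-2/s})^{\mu-(s-1)}N^{s-1+1/s}\big)=O(A^{-1}N^{r-c/s}),\]
where the implicit constant does not depend on $A$. Take $A$ to be a large constant and discard these cliques.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Define $y^*$ by $pn^{r-1}=n^{(s+c-1)y^*}$. The middle term of $\Psi$ then equals
\begin{equation}\label{eq:ystar}
n^{1+(s-1)y^*}=pn^{r-cy^*}.
\end{equation}

\textbf{Lower bound.} The $r$-cliques of a $K_{s,t}$-free graph form a $\Kr$-free $r$-graph. So Lemma~\ref{lem:lower} and Theorem~\ref{thm:AS} give the first and third terms of $\Psi$. By \eqref{eq:ystar}, the middle term is at most the third when $y^*\ge1/s$.

If $y^*<1/s$, put $N=\lfloor n^{sy^*}\rfloor\le n$. This is at least a positive power of $n$, since $pn^{r-1}\gg n^{1-\theta}$. Apply Lemma~\ref{lem:blow} to the graph from Lemma~\ref{lem:cliques}, with $Z=0$ and $D=\Theta(N^{r-2-(c-1)/s})$. We have
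\[D\beta^{r-1}=\Theta(n^{r-1}N^{-(s+c-1)/s})=\Theta(1/p),\qquad T=\Theta(nN^{1-1/s})=\Theta(n^{1+(s-1)y^*}),\]
which gives the middle term.

\textbf{Upper bounds.} We apply Corollary~\ref{cor:upper} with $k=r$. Since $\Lambda_r(\lam)y\le c/s\le1$, it gives a.a.s.
\begin{equation}\label{eq:smallupper}
\ex(G^r_{n,p},\Kr)=O^*\big(pn^{r-\Lambda_r(\lam)y}+n^{1+(s-1)y}\big).
\end{equation}
If $p\le p_0$, take $\lam=1-1/t$ and $y=y_0$. By \eqref{eq:bern}, both terms in \eqref{eq:smallupper} are at most $n^{2-\theta}$.

If $p>p_0$, take $\lam=1$. Then $\omega=r-2$, and the lower bound in \eqref{eq:y} becomes $y\ge y_1:=\frac{t-1}{st-r+1}$. Note that $y_1<1/s$, and that $p\ge p_1$ is equivalent to $y^*\ge y_1$.

For $p\ge p_1$, let $y$ be the smaller of $y^*$ and the upper bound in \eqref{eq:y}. By \eqref{eq:ystar}, both terms in \eqref{eq:smallupper} are $O^*(\Psi)$. For $p_0<p<p_1$, let $y=y_1$. Both terms are then at most $n^{1+(s-1)y_1}\le n^{(s-1)(y_1-y_0)}\Psi$, and
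\[(s-1)(y_1-y_0)=\frac{(s-1)(t-1)(r-2)}{(st-1)(st-r+1)}\le\frac{r-2}{st-r+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Suppose that $\binom r2>s$. If $s\le4$, then $r\ge4>\sqrt{2s}+1$. If $s\ge5$, then $t>(s-1)!\ge s^{3/2}$. In both cases Theorem~\ref{thm:main} applies.

Suppose that $c=\binom r2\le s$, and take $p=n^{-r+3-\theta}$. Then \eqref{eq:formula} predicts $\Theta^*(n^{1+(s-1)y_0})$. But
\[y^*=\frac{1+(s-1)y_0}{s+c-1}\ge\frac{1+(s-1)y_0}{2s-1}>y_0,\]
since $y_0<1/s$. So by \eqref{eq:ystar} the lower bound in Theorem~\ref{thm:small} is larger by a power of $n$.

Finally, if $H$ is $\Kr$-free, then the subgraph $H_1$ in Lemma~\ref{lem:full} has a $K_{s,t}$-free shadow. Hence $\ex(n,K_r,K_{s,t})\le\ex(n,\Kr)\le\ex(n,K_r,K_{s,t})+O(n^{r-1})$. By Theorem~\ref{thm:AS}, the condition $\ex(n,\Kr)=\Theta(n^{r-1})$ holds when $\binom r2=s$ and fails when $\binom r2<s$. This gives the second assertion.
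\end{proof}

\subsection{The Linear 4-Cycle}

\textbf{Intuition.} We want a graph in which every edge lies in many triangles, but which has polynomially fewer $4$-cycles than a random graph of the same density. We join points of a vector space along a set of directions, chosen so that every $4$-cycle stays on one line. The directions are modeled on Dumer's codes of distance five~\cite{Dumer}, where the checks $1,x,x^2$ are supplemented by cubic forms without non-trivial zeros. We restrict the step lengths by intervals, to exclude parallelograms, and by quadratic characters, to make one cubic form suffice over $\F_{q^2}$.

\textbf{Formal Details.}

\begin{prop}\label{prop:graph}
For every large prime $q$ there is a graph on $3q^6$ vertices which has $O(q^{11})$ copies of $C_4$, and which has a family of $\Theta(q^{10})$ triangles such that each edge lies in at most $q$ of them.
\end{prop}

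\begin{proof}
View $\F_{q^2}$ as a plane over $\F_q$. Let $\phi:\F_{q^2}\to\F_q$ be a cubic form with $\phi(x)\ne0$ for all $x\ne0$; one is obtained by homogenizing an irreducible cubic over $\F_q$. Let $V=\F_q\times\F_{q^2}\times\F_{q^2}\times\F_q$, and for $x\in\F_{q^2}$ put
\[\rho(x)=(1,x,x^2,\phi(x))\in V.\]

Consider the pairs of integers $\alpha\in(q/12,q/6)$ and $\alpha'\in(q/6,q/4)$, and note that $\alpha+\alpha'\in(q/4,5q/12)$. Sort these pairs by the quadratic characters of $\alpha$, $\alpha'$ and $\alpha+\alpha'$ modulo $q$, and take the largest of the eight classes. This gives subsets $A_{12},A_{23},A_{13}$ of the three intervals, each of constant quadratic character, with $\Om(q^2)$ pairs $(\alpha,\alpha')\in A_{12}\times A_{23}$ satisfying $\alpha+\alpha'\in A_{13}$. Put $A_{ji}=-A_{ij}$. The six sets $A_{ij}\sub\F_q\setminus\{0\}$ are pairwise disjoint.

Let $G$ have vertex set $V\times\{1,2,3\}$. For $i\ne j$, join $(w,i)$ to $(w+\alpha\rho(x),j)$ for all $\alpha\in A_{ij}$ and $x\in\F_{q^2}$. An edge determines its \emph{direction} $x$. Let $\mathcal K$ consist of the triangles
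\[(w,1),\qquad(w+\alpha\rho(x),2),\qquad(w+(\alpha+\alpha')\rho(x),3),\]
where $w\in V$, $x\in\F_{q^2}$ and $(\alpha,\alpha')$ is one of the pairs above. Then $|\mathcal K|=\Theta(q^6\cdot q^2\cdot q^2)$. The third vertex of a triangle of $\mathcal K$ lies on the line through the other two, so each edge is in at most $q$ of these triangles.

We claim that the four edges of any $4$-cycle have the same direction. This bounds the number of $4$-cycles by $O(q^6\cdot q^2\cdot q^3)$, as required. Let the cycle visit the parts $i_1,i_2,i_3,i_4$ in order, with indices modulo $4$. Let its $\ell$th step be $\alpha_\ell\rho(x_\ell)$, where $\alpha_\ell\in A_{i_\ell i_{\ell+1}}$. Then
\begin{equation}\label{eq:cycle}
\sum_{\ell=1}^4\alpha_\ell\,\rho(x_\ell)=0.
\end{equation}

\textbf{Two or three directions.} The vectors $(1,x,x^2)$ for at most three distinct values of $x$ are linearly independent. So the $\alpha_\ell$ belonging to each direction sum to zero. The steps must therefore form two pairs, with $x_\ell=x_{\ell'}$ and $\alpha_\ell=-\alpha_{\ell'}$ in each pair. As the $A_{ij}$ are disjoint, paired steps run between the same two parts in opposite senses. If paired steps are consecutive, then the cycle returns to a vertex after two steps. If steps $1$ and $3$ are paired, then $i_3=i_2$. Both are impossible.

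\textbf{Four directions.} Two vertices of the cycle lie in the same part, and they are not adjacent, so we may assume that $i_1=i_3$. Then $\alpha_1,-\alpha_2\in A_{i_1i_2}$ and $\alpha_3,-\alpha_4\in A_{i_1i_4}$. Hence $\alpha_1\alpha_2\alpha_3\alpha_4$ is a square in $\F_q$.

Put $\xi_\ell=x_\ell-x_4$. The first three coordinates of \eqref{eq:cycle} give $\sum\alpha_\ell=\sum\alpha_\ell\xi_\ell=\sum\alpha_\ell\xi_\ell^2=0$. Eliminating $\xi_3$, we find that
\[\alpha_1(\alpha_1+\alpha_3)\xi_1^2+2\alpha_1\alpha_2\,\xi_1\xi_2+\alpha_2(\alpha_2+\alpha_3)\xi_2^2=0.\]
This is a non-zero quadratic form over $\F_q$. Its discriminant is
\[-4\alpha_1\alpha_2\alpha_3(\alpha_1+\alpha_2+\alpha_3)=4\alpha_1\alpha_2\alpha_3\alpha_4,\]
which is a square. So $\xi_1/\xi_2\in\F_q$, and the linear equation then gives $\xi_3/\xi_2\in\F_q$.

Thus $x_\ell=x_4+c_\ell\xi_2$ for distinct $c_1,\dots,c_4\in\F_q$, and $\sum\alpha_\ell c_\ell^e=0$ for $e=0,1,2$. The function $c\mapsto\phi(x_4+c\xi_2)$ is a cubic polynomial over $\F_q$ with leading coefficient $\phi(\xi_2)\ne0$. So the last coordinate of \eqref{eq:cycle} gives $\sum\alpha_\ell c_\ell^3=0$ as well. The Vandermonde matrix of $c_1,\dots,c_4$ is invertible, so every $\alpha_\ell$ is zero, a contradiction.
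\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C4}]
Choose a prime $q$ between $\frac12(pn^2)^{1/11}$ and $(pn^2)^{1/11}$. Since $p\le n^{-5/8}$, we have $q\le n^{1/8}$. Apply Lemma~\ref{lem:blow} with $r=3$ and $s=t=2$ to the graph from Proposition~\ref{prop:graph}, taking $N=3q^6$, $D=q$ and $Z=O(q^{11})$. Here $\beta=\Theta(n/q^6)=\Om(q^2)$. So $T=\Theta(q^9\beta)$ satisfies $Z=O(T)$, and $D\beta^2=\Theta(n^2/q^{11})=\Theta(1/p)$. The lemma gives the lower bound $\Om^*(T)=\Om^*(q^3n)=\Om^*(p^{3/11}n^{17/11})$.
\end{proof}

\section{Concluding Remarks}

We have found the exact range of $r$ in which \eqref{eq:formula} holds when $t$ is large. Three gaps remain.

The first concerns small $t$. For each $s\ge3$, Theorem~\ref{thm:main} misses at most one $r$ with $\binom r2>s$, and for this $r$ only finitely many $t$. The proof uses the hypotheses only through \eqref{eq:criterion}, which covers some further cases. For instance, it covers $K_{5,t}^{(4)}$ for all $t\ge9$.

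\begin{prob}
Does \eqref{eq:formula} hold for all $t\ge s\ge3$ with $\binom r2>s$? The first open cases are $K_{5,t}^{(4)}$ with $5\le t\le8$.
\end{prob}

Theorem~\ref{thm:C4} shows that a positive answer would have to make real use of the assumption $s\ge3$.

The second gap is the interval $p_0<p<p_1$ in Theorem~\ref{thm:small}. The middle term of $\Psi$ is the largest for $y_0\le y^*\le1/s$, and we match it for $y^*\ge y_1$. On a logarithmic scale this covers a proportion at least $1-\frac{r-2}{s-1}$ of the new regime. Intermediate values of $\lam$ in Corollary~\ref{cor:upper} improve the upper bound inside the interval, but they do not close the gap. We do not know whether $\Psi$ is correct there, or whether an analog of Proposition~\ref{prop:graph} exists for $s\ge3$.

The third gap concerns the linear $4$-cycle. Taking $s=t=2$, $r=k=3$ and $y=1/(4-2\lam)$ with $\frac12\le\lam\le\frac23$ in Corollary~\ref{cor:upper} recovers Nie's bound $O^*(p^{1/5}n^{3/2})$ for $n^{-5/6}\le p\le n^{-5/8}$. By Lemma~\ref{lem:blow}, this bound would be tight throughout that range if the following problem had a positive answer. Proposition~\ref{prop:graph} settles the case where $D$ has order $N^{1/6}$.

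\begin{prob}
For $N^{1/6}\le D\le N^{1/4}$, is there an $N$-vertex graph with $O(N^{3/2}D^2)$ four-cycles and a family of $\Om(N^{3/2}D)$ triangles which covers each edge $O(D)$ times?
\end{prob}

This is closely related to the tightness of the clique supersaturation bounds of Dubroff, Gunby, Narayanan and Spiro~\cite{DGNS}.

\end{document}
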